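\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\newcommand{\bAut}{\mathbf{Aut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}

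\begin{document}

\title[Automorphisms of singular cubic surfaces]{Automorphisms of singular cubic surfaces\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism group scheme of every singular cubic surface over an algebraically closed field of any characteristic, including the non-normal, reducible and non-reduced ones. This removes the smoothness hypothesis from the classification of Dolgachev and Duncan. For each group we find normal forms and the number of moduli. In particular, we classify the cubic surfaces with global vector fields in characteristic $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p\ge0$. By a \emph{cubic surface} we mean the subscheme $X\subset\PP^3$ defined by any non-zero cubic form over $\kk$. Our goal is to determine the automorphism group $\Aut(X)$ and the automorphism group scheme $\bAut_X$, with no assumption on $X$ or on $p$.

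For smooth $X$, the groups were classified by T.~Hosoh \cite{Hosoh} when $p=0$, and by I.~Dolgachev and A.~Duncan \cite[Theorem 1.1]{DD} for all $p$. The latter authors also showed that $\bAut_X$ is then reduced. Their work has been continued for smooth del Pezzo surfaces of lower degree (see \cite{DM}) and for smooth cubics over non-closed fields \cite{Smith,Vikulova}.

For singular surfaces several pieces of the answer are known. In characteristic $0$, Y.~Sakamaki \cite{Sakamaki} treated the normal singular cubics without parameters, while I.~Cheltsov and Yu.~Prokhorov \cite{CP} and N.~Virin \cite{Virin} treated del Pezzo surfaces with rational double points and infinitely many automorphisms. For del Pezzo surfaces with rational double points, G.~Martin and C.~Stadlmayr found the identity component of the automorphism scheme of the minimal resolution for all $p$ \cite{MS1}, and that of the singular surface itself for $p\ne2$ \cite{MS2}. They left aside $p=2$, where the two group schemes can differ even if all singularities are nodes. The cubic forms in characteristic $2$ with no squarefree monomial make up finitely many orbits, and their automorphism schemes were studied by R.~Cheng \cite{Cheng1,Cheng2}.

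Our main result covers all of the singular cubics. Notation for groups is explained in Section~\ref{sec:notation}.

\begin{thm}\label{thm:main}
Let $X$ be a cubic surface over $\kk$ which is not smooth.
\begin{enumerate}
\item Suppose $X$ is normal and is not a cone. Then the singularities of $X$ and the group $\Aut(X)$ appear in a row of Table~\ref{tbl:main}. Every row occurs, and ``dim'' is the number of moduli of the surfaces in that row. The group scheme $\bAut_X$ is reduced except for the surfaces in Table~\ref{tbl:nonreduced}, where its identity component is given.
\item If $X$ is not normal and is not a cone, then $X$ and $\bAut_X$ appear in Table~\ref{tbl:nonnormal}.
\item If $X$ is a cone, then $\bAut_X$ is given by Proposition~\ref{prop:cones} and Table~\ref{tbl:cones}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.12}
$\begin{array}{|c|c|c|c||c|c|c|c|}
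\hline
\text{Type}&\Aut(X)&\dim&p&\text{Type}&\Aut(X)&\dim&p\\ \hline
\A_1&1&3&\text{any}&2\A_2&\Gm\rtimes2&1&\text{any}\\
&2&2&\text{any}&&(\Gm\times2)\rtimes2&0&\ne2,3\\
&2^2&1&\ne2&&(\Gm\times3)\rtimes2&0&\ne3\\
&\fS_3&1&\text{any}&&(\Gm\times\fS_3)\rtimes2&0&3\\
&5&0&\ne5&2\A_2+\A_1&\Gm\rtimes2&0&\text{any}\\
&\fS_3\times2&0&\ne2,3,5&3\A_2&\Gm^2\rtimes\fS_3&0&\text{any}\\
&\fS_4&0&\ne2,5&\A_3&2&1&\ne2\\
&\fS_5&0&5&&2^2&0&\ne2\\
2\A_1&2&2&\text{any}&&4&0&\ne2\\
&2^2&1&\ne2&&2^2&1&2\\
&6&0&\ne2,3&&D_8&0&2\\
&2\times4&0&\ne2&\A_3+\A_1&2&0&\text{any}\\
&2^3&1&2&\A_3+2\A_1&\Gm\times2&0&\text{any}\\
&2\times\fA_4&0&2&\A_4&4&0&\ne2\\
3\A_1&\fS_3&1&\text{any}&&2&0&2\\
&\fS_3\times2&0&\ne2&\A_4+\A_1&\Gm&0&\text{any}\\
4\A_1&\fS_4&0&\text{any}&\A_5&\Ga\rtimes6&0&\ne2,3\\
\A_2&1&2&\text{any}&&\Ga\rtimes2&0&3\\
&2&1&\text{any}&&2\times(\Ga\rtimes3)&0&2\\
&3&1&\ne3&\A_5+\A_1&\Ga\rtimes\Gm&0&\text{any}\\
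&6&0&\ne2,3&\D_4^0&\Gm\times\fS_3&0&\text{any}\\
&D_8&0&\ne2,3&\D_4^1&\fS_3&0&\text{any}\\
&3\wr2&0&\ne3&\D_5^0&\Gm&0&\ne2\\
&\fS_3&1&3&&\Ga\rtimes\Gm&0&2\\
&\fS_3\wr2&0&3&\D_5^1&\Ga&0&2\\
\A_2+\A_1&1&1&\text{any}&\E_6^0&\Ga\rtimes\Gm&0&\ne2,3\\
&2&0&\ne2,3&&\Ga^2\rtimes\Gm&0&3\\
&3&0&\ne3&&U_0\rtimes\Gm&0&2\\
&\fS_3&0&3&\E_6^1&\Ga^2\rtimes2&0&3\\
\A_2+2\A_1&2&0&\text{any}&&U_1&0&2\\ \hline
\end{array}$
\medskip
\caption{Automorphism groups of cubic surfaces with rational double points.}
\label{tbl:main}
\end{table}

Together with \cite{DD}, this determines the stabilizer in $\PGL_4$ of every point of the space $\PP^{19}$ of cubics. The proof gives equations for the surfaces and describes each group scheme by explicit substitutions.

To our knowledge, two parts of the theorem are new apart from the forms studied by Cheng: the full groups $\Aut(X)$ when $p>0$, and the scheme structure when $p=2$. The cases already contained in the papers cited above come out of the same calculation, and we do not use those papers in the proof.

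\subsection{Infinitesimal automorphisms}

Let $e(X)$ be the length of the finite scheme $\bAut_X/(\bAut_X)_{\red}$, so that $e(X)=1$ exactly when $\bAut_X$ is smooth.

\begin{cor}\label{cor:inf}
Let $X$ be any cubic surface.
\begin{enumerate}
\item If $p\ne2,3,5$, then $e(X)=1$. The largest value of $e(X)$ is $32$, $27$, $5$ for $p=2,3,5$ respectively.
\item If $p=2$, then $X$ has a non-zero global vector field unless it is smooth or has exactly one singular point, of type $\A_1$ or $\A_2$. In these cases it has none.
\item If $p=2$ and $X$ is singular with only rational double points, then $\bAut_X$ is smooth exactly for the types $\A_1$, $\A_2$, $2\A_2$, $3\A_2$ and $\E_6^1$.
\end{enumerate}
\end{cor}

Our method has two steps. The stabilizer of a singular point $P$ is computed by projecting from $P$, which is the classical way to classify singular cubics (see \cite{BW}, and \cite{Roczen} for $p>0$). An infinitesimal automorphism may move $P$, so one must then find the length of its orbit. The comparison of $\bAut_X$ with the stabilizer of a singular point also underlies \cite{MS2}. We observe that the length of the orbit is a power of $p$ which divides the Tjurina number of $P$. In most cases a single vector field then settles the matter.

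\subsection{Finite groups}

No smooth cubic surface in characteristic $5$ has an automorphism of order $5$ \cite{DD}, but the group $\fS_5$ does act on a nodal one. It is one of two unusually large groups.

\begin{cor}\label{cor:finite}
If $X$ is singular and $\Aut(X)$ is finite, then $|\Aut(X)|\le24$, with exactly two exceptions:
\begin{align*}
&wxy+z^3-z(x^2+y^2)=0, && p=3, &&\Aut(X)\cong\fS_3\wr2,\\
&w(xz-y^2)+y(z^2-x^2)=0, && p=5, &&\Aut(X)\cong\fS_5.
\end{align*}
\end{cor}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains notation and the general lemmas. Sections~\ref{sec:nodes}, \ref{sec:binodes} and \ref{sec:unodes} treat normal surfaces according to the tangent cone at a double point. The remaining surfaces occupy Section~\ref{sec:rest}, and the pieces are assembled in Section~\ref{sec:proof}. Tables~\ref{tbl:nonreduced}--\ref{tbl:cones} are in the Appendix.

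\section{Preliminaries}\label{sec:prelim}

We write $X=V(F)$ with $F\in\kk[x,y,z,w]$, put $G=\bAut_X$, and identify $\Aut(X)$ with $G_{\red}$. We have $\omega_X\cong\mathcal O_X(-1)$, and $H^0(X,\mathcal O_X(1))$ is the space of linear forms. Both facts persist after base change, so $G$ is the scheme-theoretic stabilizer of $X$ in $\PGL_4$. Thus a point of $G$ with values in a local $\kk$-algebra $R$ is an invertible linear substitution $(x,y,z,w)\mapsto(x',y',z',w')$, taken up to a scalar, such that
\[
F':=F(x',y',z',w')=\lambda F,\qquad \lambda\in R^\times .
\]
To \emph{preserve} a form will always mean to multiply it by a unit. Variables used as subscripts denote partial derivatives.

A \emph{vector field} is an element of $\Lie G=H^0(X,T_X)$. It is a degree-preserving derivation $\xi$ with $\xi F\in\kk F$, taken modulo the Euler derivation. If $\xi\neq0$ and $\xi^p=c\xi$, then $\xi$ is tangent to a subgroup $\mu_p$ of $G$ when $c\ne0$, and to a subgroup $\alpha_p$ when $c=0$. We refer to \cite{DG} for this and other generalities on group schemes.

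\subsection{Group theoretic notation}\label{sec:notation}

\begin{itemize}
\item $n^m$ is the constant group $(\mathbb Z/n\mathbb Z)^m$, and $D_8$ is dihedral of order $8$.
\item $\fS_n$ and $\fA_n$ are the symmetric and alternating groups.
\item $H\wr2$ is $(H\times H)\rtimes2$, where $2$ exchanges the factors.
\item $\Aff$ is the group of maps $t\mapsto at+b$, and $\chi\colon\Aff\to\Gm$ is the slope $a$.
\item $\mu_n\subset\Gm$ and $\alpha_q\subset\Ga$ are defined by $t^n=1$ and $t^q=0$.
\item $W_2$ is the group of Witt vectors of length $2$. The groups $U_0,U_1$ are defined in \eqref{eq:U}, and $M_{32},M_8$ in and after \eqref{eq:M}.
\item $H=H_1\cdot H_2$ means that $H_1,H_2$ are subgroup schemes and that multiplication $H_1\times H_2\to H$ is an isomorphism of schemes.
\item $\langle H,(*)\rangle$ is the subgroup scheme generated by $H$ and the substitution or vector field in formula $(*)$.
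\end{itemize}

\subsection{Non-reduced group schemes}

For an affine group scheme $H$ of finite type, let $e(H)$ be the length of $H/H_{\red}=H^0/H^0_{\red}$. It is $1$ if $p=0$. Otherwise it is a power of $p$, since a sufficiently high Frobenius kernel acts transitively on this quotient. If $H^0_{\red}\subset K\subset H^0$, then $H^0/K$ has length $e(H)/e(K)$.

\begin{lem}\label{lem:general}
Let $H$ be as above.
\begin{enumerate}
\item[(a)] Suppose $H$ acts on a scheme $Y$ of finite type, and $P\in Y$ is an isolated point whose local ring has length $\tau$. Let $H_P$ be the stabilizer of the reduced point $P$. Then the $H^0$-orbit of $P$ has length $e(H)/e(H_P)$, and this number divides $\tau$.
\item[(b)] If $H\subset\PGL_n$ preserves a product $F_1F_2$ of coprime forms, then $H^0$ preserves $F_1$ and $F_2$.
\item[(c)] If the Frobenius kernel of $H\subset\PGL_n$ is diagonal, then $H^0$ preserves each of its weight spaces.
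\end{enumerate}
\end{lem}

\begin{proof}
(a) Replace $Y$ by its component at $P$. The orbit $O=H^0/H_P^0$ is a closed subscheme of $Y$; let $I$ be its ideal. Each $I^j/I^{j+1}$ is an equivariant sheaf on $O$. Its pullback along the faithfully flat map $H^0\to O$ is free, so it is itself free. Hence the length of $O$ divides $\tau$.

(b) Multiplication of forms, as a map of projective spaces, is unramified at $([F_1],[F_2])$. This point is therefore a reduced isolated point of its fibre, and (a) applies.

(c) The Frobenius kernel is normal, so $H$ preserves its fixed scheme in $\PP^{n-1}$. The connected components of that scheme are the projectivized weight spaces.
\end{proof}

Let $P$ be an isolated singular point of $X$. Let $\Sigma_P$ be the component at $P$ of the $G$-stable scheme $V(F,F_x,F_y,F_z,F_w)$. Its length is the Tjurina number $\tau$. We write $\nu$ for the length of the $G^0$-orbit of $P$. By Lemma~\ref{lem:general},
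\begin{equation}\label{eq:nu}
e(G)=\nu\,e(G_P),\qquad \nu\mid\tau,\qquad \nu\text{ is $1$ or a power of }p .
\end{equation}
The point $P$ has type $\A_n$ if it has a formal equation $uv=t^{n+1}$.

\begin{lem}\label{lem:An}
If $P$ has type $\A_n$, then $\nu$ divides $n+1$.
\end{lem}

\begin{proof}
If $p\mid n+1$, then $\tau=n+1$. Otherwise $\widehat{\mathcal O}_{X,P}=\kk[[a,b]]^\Gamma$, where $\Gamma$ is cyclic of order $n+1$ and acts linearly, freely outside the origin. Let $R$ be a finite local $\kk$-algebra and let $g\in G(R)$ reduce to the identity. Then $g$ acts on $\widehat{\mathcal O}_{X,P}\otimes R$. \'Etale covers are insensitive to nilpotents, so $g$ lifts to a $\Gamma$-equivariant automorphism of the punctured spectrum of $R[[a,b]]$. Taking global functions, we get such an automorphism of $R[[a,b]]$. It preserves the fixed scheme $V(a,b)$ of $\Gamma$, so $g\in G_P(R)$. Thus $\nu=1$.
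\end{proof}

\subsection{Projection from a double point}

Suppose $F$ is irreducible and $P=(0:0:0:1)$ is a double point. Then
\[
F=wQ(x,y,z)+C(x,y,z)
\]
with $Q$ and $C$ coprime. Changing $w$ lets us rescale $Q$ and add multiples of $Q$ to $C$. So the pair $(X,P)$ is equivalent to the data of $Q$ and $C\bmod Q$, each up to a scalar, modulo $\PGL_3$. We call $P$ a \emph{node}, \emph{binode} or \emph{unode} if $V(Q)$ is a smooth conic, a pair of lines or a double line.

\begin{lem}\label{lem:proj}
\begin{enumerate}
\item[(a)] $G_P$ is isomorphic to the subgroup scheme of $\PGL_3$ preserving $Q$ and $C\bmod Q$.
\item[(b)] Every singular point other than $P$ lies on a line $\overline{Pq}$ with $q\in Z=V(Q,C)\subset\PP^2$. If $V(Q)$ is smooth at $q$ and $Z$ has length $m$ there, then this line contains no such point when $m=1$, and exactly one, of type $\A_{m-1}$, when $m>1$. If $V(Q)$ is singular at $q$, then the line contains no such point when $V(C)$ is smooth at $q$, and otherwise $X$ is singular along it.
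\end{enumerate}
\end{lem}

\begin{proof}
A substitution fixes $P$ if and only if $x',y',z'$ do not involve $w$. Write $w'=cw+\ell(x,y,z)$. Then $F'=\lambda F$ means $cQ'=\lambda Q$ and $C'+\ell Q'=\lambda C$. These equations have a solution $(\lambda,c,\ell)$ exactly under the condition in (a), and it is unique.

For (b), note that $F_w=Q$. If $V(Q)$ is smooth at $q$, there are local coordinates $u=Q$ and $t$ in which $C=uh+t^m\cdot(\text{unit})$, so $F=u(w+h)+t^m\cdot(\text{unit})$. Otherwise $dF=dC$ along the line.
\end{proof}

\subsection{Cubic forms in characteristic 2}\label{sec:char2}

Let $p=2$. The span of the monomials divisible by a square is stable under substitutions over any $R$. The quotient of the space of cubics by this span is the third exterior power of the space of linear forms. Hence, if the coefficients of $yzw$, $xzw$, $xyw$, $xyz$ in $F$ are not all zero, they are the coordinates of a point fixed by the whole group scheme $G$. This is the \emph{canonical point} of \cite[\S4.1]{DD}.

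We will also use that $G$ preserves the linear space $\{v:\pd_vF=0\}$. In particular, if $F_x=0$ and the other partial derivatives are independent, then $y',z',w'$ do not involve $x$.

\section{Surfaces with only nodes}\label{sec:nodes}

Let $P$ be a node and take $Q=xz-y^2$. Then $C\bmod Q$ is equivalent to the binary sextic $C(s^2,st,t^2)$, which defines a divisor $\Delta$ on $\PP^1$. By Lemma~\ref{lem:proj}, pairs $(X,P)$ correspond to effective divisors of degree $6$ modulo $\PGL_2$, and $G_P$ is the stabilizer of $\Delta$. In this section all multiplicities of $\Delta$ are at most $2$, so $X$ has type $n\A_1$ with $1\le n\le4$.

The group $G_P^0$ preserves each component of $\Delta$, and an element of $\PGL_2$ is determined by the images of three points. If $p\ne2$, it follows from Lemmas~\ref{lem:general}(a) and \ref{lem:An} that $G$ is \'etale. If $p=2$, we use three points of smallest multiplicity, together with $\nu\le2$, to get
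\begin{equation}\label{eq:bound}
|G^0|\le2,\ 2,\ 4,\ 16\qquad\text{for } n=1,\ 2,\ 3,\ 4 .
\end{equation}

\begin{prop}\label{prop:A1}
If $X$ has type $\A_1$, then $G$ is \'etale and is as in Table~\ref{tbl:main}.
\end{prop}

\begin{proof}
Here $\Aut(X)$ is the stabilizer $H$ of six distinct points. For $p\ne2$ this is the reduced automorphism group of a curve of genus $2$. By Igusa's classification \cite[\S8]{Igusa}, the non-trivial groups and their families are as follows, where a quintic has a root at $\infty$:
\[
\begin{array}{ll@{\qquad}ll}
2:&t^6+at^4+bt^2+1,&\fS_3\times2:&t^6+1\quad(p\ne3,5),\\
2^2:&t^5+at^3+t,&\fS_4:&t^5-t\quad(p\ne5),\\
\fS_3:&t^6+at^3+1\quad(p\ne3),&\fS_5:&t^5-t\quad(p=5),\\
\fS_3:&(t^3-t)^2+a\quad(p=3),&5:&t^5-1\quad(p\ne5).
\end{array}
\]

Let $p=2$. An involution of $\PP^1$ has one fixed point and an element of order $3$ has two, so both act freely on $\Delta$. As $H\subset\fS_6$, the order of $H$ divides $30$. If $5$ divides it, the Sylow $5$-subgroup is normal and has one fixed point in $\Delta$. Then $H$ fixes that point, so $H=5$ and $\Delta$ is given by $t^5-1$. If $3$ divides it, we may scale the equation of $\Delta$ to $t^6+at^3+1$, which is also preserved by $t\mapsto1/t$; so $H=\fS_3$. Finally, the divisors preserved by $t\mapsto t+1$ are given by cubics in $t^2+t$, and have two moduli.

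It remains to show that there are no vector fields when $p=2$. Write
\[
F=w(xz+y^2)+C_0(x,z)+yB(x,z).
\]
The sextic is $C_0(s^2,t^2)+stB(s^2,t^2)$. It is squarefree, so $B\ne0$ and $B,C_0$ have no common zero. Suppose $\xi F=\lambda F$. The terms in $w^2$ show that $\xi x$ and $\xi z$ do not involve $w$. Since $G_P$ is \'etale, a non-zero vector field must move $P$, so we may assume that $w$ has coefficient $1$ in $\xi y$. The terms linear in $w$ now say that $z\,\xi x+x\,\xi z+B$ is a multiple of $xz+y^2$. It has no term in $y^2$, so
\begin{equation}\label{eq:B}
z\,\xi x+x\,\xi z=B .
\end{equation}
In particular $\xi x,\xi z\in\langle x,z\rangle$. Among the terms without $w$, those divisible by $y^2$ give $\xi w\in\kk w$, and those without $y$ then give $\xi C_0\equiv\lambda C_0\pmod B$.

By \eqref{eq:B}, on the scheme $V(B)\subset\PP^1$ we have $(\xi x,\xi z)=h\cdot(x,z)$ for some function $h$. Then $\xi C_0=3hC_0$ on $V(B)$, so $h=\lambda$. The linear forms $\xi x-\lambda x$ and $\xi z-\lambda z$ vanish on a scheme of length $2$, and are therefore zero. Now \eqref{eq:B} gives $B=0$, a contradiction.
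\end{proof}

\begin{prop}\label{prop:2A1}
A surface of type $2\A_1$ has an equation
\[
xzw+(z+w)y^2+c_0y^3+c_1xy^2+c_2x^2y+c_3x^3=0,
\]
where $\varphi=t^4-c_0t^3-c_1t^2-c_2t-c_3$ has distinct roots. We have $\Aut(X)=2\times H$, where $H\subset\Aff$ is the stabilizer of these roots, and the possibilities are as in Table~\ref{tbl:main}. If $p=2$, then $G^0=\mu_2$ when $H=1$ and $G^0=\alpha_2$ otherwise.
\end{prop}

\begin{proof}
Parametrizing $xz+y^2=0$ by $(1:t:-t^2)$, we find $\Delta=2\infty+V(\varphi)$. So every surface of this type arises, and $H$ is the stabilizer of $P$. The involution $z\leftrightarrow w$ exchanges the nodes and normalizes $H$. It acts trivially on $(x:y)$, while $H$ acts faithfully, so it commutes with $H$.

If $p\ne2$, translate so that $c_0=0$. Then $H\subset\Gm$, and it is non-trivial only for $t^4+at^2+1$ with $a\neq0$, for $t^4-t$ with $p\ne3$, and for $t^4+1$, up to scaling. Its order is $2$, $3$, $4$ respectively.

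Let $p=2$. A non-trivial element of $H$ is a translation or has order $3$, and in both cases the sum $c_0$ of the roots is zero. Conversely, if $c_0=0$, the roots form a coset of an additive group $2^2$. Then $H=2^2$ if $c_1\ne0$, and $H=\fA_4$ if $c_1=0$. The derivation
\[
\xi=(z+w)\pd_y+(c_0z+c_2x)\pd_z+(c_0w+c_2x)\pd_w
\]
kills $F$ and satisfies $\xi^2=c_0\xi$. We conclude by \eqref{eq:bound}.
\end{proof}

\begin{prop}\label{prop:3A1}
A surface of type $3\A_1$ or $4\A_1$ has an equation
\[
xyz-w^2(x+y+z)+cw^3=0,
\]
and has four nodes if and only if $c^2=4$. Its group $\Aut(X)$ is $\fS_4$ if $c^2=4$, is $\fS_3\times2$ if $c=0$ and $p\ne2$, and is $\fS_3$ otherwise. If $p=2$, then $G^0=\mu_2^2$ for $3\A_1$ and $G^0=\alpha_2^3\rtimes\mu_2$ for $4\A_1$.
\end{prop}

\begin{proof}
Projection from $(1:0:0:0)$ gives the sextic $s^2t^2(s^2-cst+t^2)$, which proves the first assertion. If $c^2\ne4$, its stabilizer has order $2$, or order $4$ when $c=0$. So $\Aut(X)$ is generated by the permutations of $x,y,z$, together with $w\mapsto-w$ when $c=0$. If $c^2=4$, all four nodes give the divisor $2\cdot0+2\cdot1+2\infty$. Hence $\Aut(X)$ is transitive on the nodes, and the stabilizer of one is $\fS_3$, acting faithfully on the other three.

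Let $p=2$. If $c\ne0$, put $v=cw+x+y+z$. Then $c^2F=c^2xyz+v(v+x+y+z)^2$ is invariant under $(x,y,z,v)\mapsto(ax,by,abz,v)$ with $a^2=b^2=1$. If $c=0$, then $F$ is invariant under $w\mapsto aw+\ell(x,y,z)$ with $a^2=1$ and $\ell^2=0$. Both groups attain the bound \eqref{eq:bound}.
\end{proof}

\section{Surfaces with a binode}\label{sec:binodes}

Let $X$ be normal and let $Q=xy$. Then $C\bmod Q$ is equivalent to the pair of non-zero polynomials
\[
A(t)=C(1,0,t),\qquad B(t)=C(0,1,t),
\]
which have the same coefficient of $t^3$. Let their degrees be $d\ge d'$. By Lemma~\ref{lem:proj}, normality means $d\ge2$, and a root of $A$ or $B$ of multiplicity $m>1$ gives a further singular point of type $\A_{m-1}$. After scaling, $A$ and $B$ are monic. The possibilities are
\[
(d,d')=(3,3),\ (2,2),\ (2,1),\ (2,0),
\]
and $P$ has type $\A_2$, $\A_3$, $\A_4$, $\A_5$ respectively. Indeed, the formal Morse lemma applies to $xy$ in every characteristic. It brings $xy+C$ to the form $uv+\psi(z)$, where $\psi$ is the value at the critical point with respect to $x,y$. If $d=3$, then $\psi$ has order $3$. If $d=2$, the critical point has $y=-z^2+O(z^3)$ and $x=O(z^{4-d'})$, and $\psi$ has order $6-d'$.

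\subsection{The stabilizer of the binode}

The substitutions
\[
x'=a_1^{-1}x,\qquad y'=a_2^{-1}y,\qquad z'=z+b_1x'+b_2y'
\]
form a group $\Aff\times\Aff$, of index $2$ in the stabilizer of $xy$. They take $(A,B)$ to the pair $(a_1^{-3}A(a_1t+b_1),\,a_2^{-3}B(a_2t+b_2))$. Let $S_A\subset\Aff$ be the subgroup scheme preserving $A$. Comparing leading coefficients, we see that the part of $G_P$ which does not exchange the two lines is
\begin{equation}\label{eq:GP}
G_P^+=\{(g,h)\in S_A\times S_B:\ \chi(g)^{3-d}=\chi(h)^{3-d'}\}.
\end{equation}

The identity component of $S_A$ preserves each component of $V(A)$, and is trivial if $A$ has two simple roots. This gives the following list, up to affine equivalence.
\begin{itemize}
\item $S_1=\Aff$.
\item For $m=1,2,3$, the group $S_{t^m}$ is $\Gm$ if $m\ne p$, and $\alpha_p\rtimes\Gm$ if $m=p$.
\item $S_{t^2+t}=2$, generated by $t\mapsto-t-1$.
\item $S_{t^3+t^2}$ is trivial if $p\ne2$, and is $\mu_2$ if $p=2$.
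\item Cubics with distinct roots have one modulus. Their stabilizers are trivial, except that $S_{t^3-t}=2$ if $p\ne2,3$, that $S_{t^3-t}=\fS_3$ if $p=3$, and that $S_{t^3-1}=3$ if $p\ne3$.
\end{itemize}

\begin{prop}\label{prop:binode}
If $X$ is normal and has a binode, then $\Aut(X)$ is as in Table~\ref{tbl:main}.
\end{prop}

\begin{proof}
Suppose $d=3$. Then $(X,P)$ is equivalent to the unordered pair of affine classes of $A$ and $B$. We have $G_P=S_A\times S_B$ if these classes differ, and $G_P=S_A\wr2$ if they agree. If neither is the class of $t^3$, then $P$ is the only binode and $\Aut(X)=G_P(\kk)$. This gives the rows $\A_2$, $\A_2+\A_1$ and $\A_2+2\A_1$. If $A=t^3$, then $F=wxy+y^3B(z/y)$, and $x\leftrightarrow w$ exchanges two binodes. So $\Aut(X)=(\Gm\times S_B(\kk))\rtimes2$, unless $B$ is also equivalent to $t^3$. In that case $F=wxy+z^3$ and $\Aut(X)=\Gm^2\rtimes\fS_3$.

Suppose $d=2$. Then $P$ is the only binode, and we may assume
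\begin{equation}\label{eq:binode}
F=wxy+xz(z+ax)+\begin{cases}yz(z+by)&(\A_3),\\ y^2z&(\A_4),\\ y^3&(\A_5).\end{cases}
\end{equation}
The parameters can be multiplied by a common scalar. Formula \eqref{eq:GP} gives these values of $G_P^+$:
\[
\begin{array}{l|c|c|c}
&&p\ne2&p=2\\ \hline
\A_3&ab\ne0&2&2^2\\
\A_3+\A_1&a\ne0=b&2&2\times\alpha_2\\
\A_3+2\A_1&a=b=0&\Gm&\alpha_2^2\rtimes\Gm\\
\A_4&a\ne0&4&2\times\mu_2\\
\A_4+\A_1&a=0&\Gm&\alpha_2\rtimes\Gm\\
\A_5&a\ne0&\Ga\rtimes\mu_6&2\times(\Ga\rtimes3)\\
\A_5+\A_1&a=0&\Ga\rtimes\Gm&(\alpha_2\times\Ga)\rtimes\Gm
\end{array}
\]
The two lines can be exchanged only if $d'=2$. This requires affine maps with a common slope $\kappa$ which exchange the roots of $A$ and $B$, that is, $\kappa^2a^2=b^2$ and $\kappa^2b^2=a^2$. If $a^2=b^2$, we may take $a=b$ and use $x\leftrightarrow y$. For $a\ne0$ this gives $2^2$ if $p\ne2$ and $D_8$ if $p=2$; for $a=0$ it gives $\Gm\times2$. The only other case is $p\ne2$ and $a^2=-b^2\ne0$. Then $\kappa^2=-1$, and the group is cyclic of order $4$.
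\end{proof}

\subsection{The orbit of the binode}

By Lemma~\ref{lem:An}, we have $G^0=G_P^0$ except in the cases covered by the next proposition.

\begin{prop}\label{prop:binodeorbit}
\begin{enumerate}
\item If $P$ has type $\A_4$ and $p=5$, or type $\A_5$ and $p=2,3$, then $\nu=p$.
\item If $P$ has type $\A_2$ and $p=3$, then $\nu=3$ when $A$ or $B$ is $t^3$, when $A=B=t^3-t$, and when $A=B=t^3+t^2$, up to affine equivalence. Otherwise $\nu=1$.
\item If $P$ has type $\A_3$ and $p=2$, then $\nu=4$ when $ab(a+b)=0$. Otherwise $G^0=\mu_2$.
\end{enumerate}
The non-reduced groups $G^0$ for surfaces with a binode are as in Table~\ref{tbl:nonreduced}.
\end{prop}

\begin{proof}
(1) It suffices to find a vector field which moves $P$. For odd $p$, complete the square to replace $xz(z+ax)$ in \eqref{eq:binode} by $xz^2-cx^3$, where $c=a^2/4$. If $p=5$, take
\[
\xi=w\pd_z-y\pd_x-2z\pd_y-3cx\pd_w .
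\]
It satisfies $\xi^5=-c\xi$, and it is a weight vector for $\Gm$ when $c=0$. If $p=3$, take $\xi=w\pd_z+z\pd_y$, which satisfies $\xi^3=0$. If $p=2$, take
\begin{equation}\label{eq:A5}
\xi=w\pd_z+ax\pd_y+ay\pd_w .
\end{equation}
Each of these kills $F$.

(2) If $A=t^3$, the subgroup $\alpha_3\subset S_A$ moves $(1:0:0:0)$, so its conjugate by $x\leftrightarrow w$ moves $P$. For $F=wxy+z^3$ we obtain the group $\alpha_3^3$ of substitutions $z\mapsto z+\ell(x,y,w)$ with $\ell^3=0$. In the other two listed cases take
\begin{align*}
F&=wxy+z^3-z(x^2+y^2),&\xi&=y\pd_x+x\pd_y+w\pd_z+z\pd_w,\\
F&=wxy+z^3+z^2(x+y),&\xi&=z\pd_x+z\pd_y+(w+z)\pd_z-w\pd_w .
\end{align*}
Then $\xi F=0$ and $\xi F=-F$ respectively, and $\xi^3=\xi$.

Every cubic polynomial is equivalent to $t^3$, $t^3-t$ or $t^3+t^2+c$. So in the remaining cases $G_P$ is \'etale and
\[
F=wxy+z^3+xz^2+cx^3+b_1yz^2+b_2y^2z+b_3y^3,
\]
where either $(b_1,b_2,b_3)=(0,-1,0)$, or $(b_1,b_2)=(1,0)$ and $(c,b_3)\ne(0,0)$. Suppose $\xi F=\lambda F$ and $\xi$ moves $P$. The terms in $w^2$ show that $\xi x,\xi y$ do not involve $w$, so we may assume that $w$ has coefficient $1$ in $\xi z$. The terms linear in $w$ give
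\[
\xi x\in b_1z-b_2y+\kk x,\qquad \xi y\in z+\kk y .
\]
The coefficient of $z^3$ then gives $\lambda=2b_1$. In the first case the coefficient of $yz^2$ gives $b_2=0$. In the second, the coefficients of $x^3$ and $y^3$ give $c=b_3=0$. Both are contradictions, so $G$ is \'etale.

(3) Put $c=a+b$, $s=x+y$ and $m=ax^2+by^2$, so that $F=wxy+z^2s+zm$. Let $t$ satisfy $t^4=abc\,t^2=0$. Consider the substitution
\begin{equation}\label{eq:A3}
\begin{gathered}
x'=x+n,\qquad y'=y+n,\qquad z'=(1+c^2t^2)(z+tw'),\qquad w'=\frac{w}{1+ct+c^2t^2},\\
\text{where}\quad n=(at+a^2t^2)x+(bt+b^2t^2)y+t^2w' .
\end{gathered}
\end{equation}
We have $s'=s$ and $m'=m+cn^2=(1+c^2t^2)m$. Therefore
\[
w'x'y'=wxy+tw'm+t^2w'^2s,\qquad z'^2s'=z^2s+t^2w'^2s,\qquad z'm'=zm+tw'm,
\]
and $F'=F$. The image of $P$ has $z/w=t+c^2t^3$, so $\nu=4$ if $abc=0$. When $c=0$, the substitution is additive in $t$ and defines a subgroup $\alpha_4$.

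Suppose $abc\ne0$. Then $G_P$ is \'etale and the tangent space of $\Sigma_P$ has dimension $1$. So $\Lie G$ is spanned by the derivative of \eqref{eq:A3}, which is $u\pd_x+u\pd_y+w\pd_z+cw\pd_w$ with $u=ax+by$. This derivation kills $s$ and $r=cz+w$, and multiplies $u$ and $w$ by $c$. By Lemma~\ref{lem:general}(c), the group $G^0$ preserves $\langle r,s\rangle$ and $\langle u,w\rangle$. In these coordinates
\[
c^2F=rs(r+ab\,s)+ru^2+sw(w+cu).
\]
The first summand has three distinct roots, so we may normalize $r'=r$ and $s'=s$. Then $w'=\kappa w$ and $w'+cu'=\kappa^{-1}(w+cu)$ for some unit $\kappa$. The remaining condition $u'^2=u^2$ is equivalent to $\kappa^2=1$.

Combining these values of $\nu$ and these generators with \eqref{eq:nu} and \eqref{eq:GP} gives the entries of the table.
\end{proof}

\section{Surfaces with a unode}\label{sec:unodes}

Let $X$ be normal and let $Q=x^2$. We may write
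\[
F=wx^2+xq(y,z)+c(y,z),\qquad c\ne0 .
\]
By Lemma~\ref{lem:proj}, normality means that $q$ does not vanish at a multiple root of $c$, and then $P$ is the only singular point. Take $c=yz(y+z)$, $y^2z$ or $y^3$. Adding multiples of $x$ to $y$ and $z$ changes $q$ by an arbitrary element of $\langle c_y,c_z\rangle$. If $c=y^3$ and $p\ne2$, we can also complete the square in $q$. After scaling, we reach the following normal forms, with $\ep\in\{0,1\}$:
\[
\begin{array}{lll}
\D_4^\ep:&wx^2+yz(y+z)+\ep xyz,\\
\D_5^\ep:&wx^2+y^2z+xz^2+\ep xyz&(\ep=0\text{ unless }p=2),\\
\E_6^\ep:&wx^2+y^3+xz^2+\ep xyz&(p\ne3;\ \ep=0\text{ unless }p=2),\\
\E_6^\ep:&wx^2+y^3+xz^2+\ep xy^2&(p=3).
\end{array}
\]
The names are the Dynkin types of the singularities \cite{BW,Roczen}, with $\ep$ as a superscript. We use only the equations.

Let $K\subset G_P$ be the subgroup scheme preserving $x$. Since $G_P$ preserves $x^2$, we have $K(\kk)=\Aut(X)$, and $K=G_P$ if $p\ne2$.

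\begin{prop}\label{prop:unode}
If $X$ is normal and has a unode, then $\Aut(X)$ is as in Table~\ref{tbl:main}.
\end{prop}

\begin{proof}
We compute $K$. Write $x'=x$ and $(y',z')=h(y,z)+(lx,mx)$, where $h(y,z)=(ay+bz,\gamma y+dz)$. By Lemma~\ref{lem:proj}, the conditions are
\[
c\circ h=\lambda c,\qquad (q+lc_y+mc_z)\circ h=\lambda q .
\]

\emph{Type $\D_4$.} The first condition says $h\in\Gm\times\fS_3$. As $c_y,c_z$ are independent, $h$ determines $l$ and $m$. If $\ep=0$, then $K=\Gm\times\fS_3$. If $\ep=1$, we need $q\circ h\equiv\lambda q$ modulo $\langle c_y,c_z\rangle$. This defines the kernel of a character which has weight $2-3=-1$ on $\Gm$, so $K\cong\fS_3$.

\emph{Type $\D_5$.} The first condition says $\gamma=2b=b^2=0$ and $\lambda=a^2d$. If $p\ne2$, the second gives $l=m=0$ and $d=a^2$, so $K=\Gm$. If $p=2$, it reads
\[
d^2z^2+\ep(ay+bz)dz+ma^2y^2=a^2d(z^2+\ep yz).
\]
So $m=0$ and $l$ is free. Moreover $d=a^2$ if $\ep=0$, while $a=1$ and $d=1+b$ if $\ep=1$. Thus $K_{\red}$ is $\Ga\rtimes\Gm$ or $\Ga$, and $e(K)=2$.

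\emph{Type $\E_6$.} The first condition says $3b=b^3=0$ and $\lambda=a^3$, and $m$ is always free. If $p\ne2,3$, the second gives $\gamma=l=0$ and $d^2=a^3$, so $K=\Ga\rtimes\Gm$. If $p=2$, it gives $d^2=a^3$ and $la^2=\gamma^2+\ep a\gamma$, and also $a=d=1$ when $\ep=1$. So $K$ is $U_0\rtimes\Gm$ or $U_1$, where $U_\ep$ is the smooth two-dimensional unipotent group
\begin{equation}\label{eq:U}
y'=y+(\gamma^2+\ep\gamma)x,\qquad z'=z+\gamma y+mx .
\end{equation}
If $p=3$, then $l$ is free as well. For $\ep=0$ we get $\gamma=0$ and $d^2=a^3$, so $K=\Ga^2\rtimes(\alpha_3\rtimes\Gm)$. For $\ep=1$, the map $h$ is a similitude of $y^2+z^2$ with multiplier $a^3$. Hence $(\gamma,d)=\pm(-b,a)$ and $a^2+b^2=a^3$, that is, $a=1+b^2$. The solutions with the plus sign form a subgroup scheme of order $3$ in a torus. So $K=\Ga^2\rtimes(\mu_3\rtimes2)$.
\end{proof}

\begin{prop}\label{prop:unodeodd}
If $p\ne2$, then $G=K$, except for type $\E_6^0$ with $p=3$. In that case $\nu=9$ and $e(G)=27$.
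\end{prop}

\begin{proof}
Completing the square, we get the local equation $x^2+c-q^2/4$ at $P$. For $\D_4$, the forms $c,c_y,c_z$ generate an ideal containing all cubics, so $\tau=4$. For $\E_6$ with $p\ne3$ we have $\tau=6$. For $\E_6^1$ with $p=3$ the Tjurina ideal is $(x,y^3,yz^2,y^2z+z^3)$, so $\tau=7$. In all these cases $\nu=1$ by \eqref{eq:nu}. For $\D_5$, the Hessian determinant of $F$ is $-16x^2(xz-y^2)$. By Lemma~\ref{lem:general}(b), $G^0$ preserves the cone $xz=y^2$, and so fixes its vertex $P$.

For $\E_6^0$ with $p=3$ the Tjurina ideal is $(x,y^3,z^3)$, so $\tau=9$. Consider
\begin{equation}\label{eq:E6}
x'=x-t^3z+t^6w,\quad y'=y+tz+uw,\quad z'=z+t^3w,\quad w'=w,\qquad t^9=u^3=0 .
\end{equation}
Then $x'(wx'+z'^2)=x(wx+z^2)-t^3z^3$ and $y'^3=y^3+t^3z^3$, so $F'=F$. The image of $P$ has $(y,z)=(u,t^3)$, so the orbit is all of $\Sigma_P$. Note that \eqref{eq:E6} also contains the subgroup $\alpha_3\subset K$.
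\end{proof}

\begin{prop}\label{prop:unodeeven}
If $p=2$, then $G$ is smooth for type $\E_6^1$. For the other five types $G^0$ is as in Table~\ref{tbl:nonreduced}.
\end{prop}

\begin{proof}
First let $\ep=1$. Then $P$ is the canonical point, so $G=G_P\subset\PGL_3$. Every derivation kills $x^2$, and the Euler derivation fixes $C=xq+c$. So $\Lie G$ is the kernel of the map $\xi\mapsto\xi C$ from $\mathfrak{gl}_3$ to the $7$-dimensional space of cubics modulo $x^2$. For the three types, the ideal $(x^2,C_x,C_y,C_z)$ is
\[
(x^2,\,yz,\,z^2+xz,\,y^2+xy),\quad (x^2,\,z^2+yz,\,xz,\,y^2+xy),\quad (x^2,\,z^2+yz,\,y^2+xz,\,xy).
\]
Each contains all cubics, so $\dim\Lie G=2$. This settles $\E_6^1$, where $\dim G=2$. For the other two types put $u=y+z$ and $v=x+y+z$.

\emph{Type $\D_4^1$.} Here $C=vyz$ and $Q=v^2+y^2+z^2$. The diagonal subgroup $\mu_2^2\subset\PGL_3$ preserves both, so it is the Frobenius kernel of $G$. By Lemma~\ref{lem:general}(c), $G^0$ is diagonal. Since it preserves $Q$, it equals $\mu_2^2$.

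\emph{Type $\D_5^1$.} Here $C=z(uv+z^2)$ and $Q=u^2+v^2$. So $G$ contains $\mu_4$, acting by $(u,v)\mapsto(\kappa u,\kappa^{-1}v)$, and it suffices to show $e(G)\le4$. The group $G=G^0$ preserves the component $V(x^2,z)$ of $Z$, and hence the line $z=0$ which it spans. It therefore preserves $uv+z^2$ modulo $x^2$. Passing to polar bilinear forms, we see that it preserves $\langle u,v\rangle=\langle x,u\rangle$. As $x^2$ is preserved, $x'$ is proportional to $x+\sigma u$ with $\sigma^2=0$. So $G/K$ has length at most $2$, and $e(G)\le2e(K)=4$.

Now let $\ep=0$. Exactly one partial derivative of $F$ vanishes, and we use the last remark of Section~\ref{sec:char2}.

\emph{Type $\D_4^0$.} Choose coordinates with $F=wx^2+y^3+z^3$, and consider a point of $G^0$. Only $x'$ involves $x$, and the terms in $x^2$ show that $w'$ is a multiple of $w$. Modulo $w$, the three roots of $y^3+z^3$ are fixed. After rescaling and composing with an element of $\Gm$, we have $w'=w$, $y'=y+\eta w$, $z'=z+\theta w$ and $x'=x+l_1y+l_2z+l_3w$. Then
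\[
F'-F=(l_1^2+\eta)y^2w+(l_2^2+\theta)z^2w+\eta^2yw^2+\theta^2zw^2+(l_3^2+\eta^3+\theta^3)w^3 .
\]
So $G^0=M_{32}\rtimes\Gm$, where $M_{32}$ is the group scheme of order $32$ given by
\begin{equation}\label{eq:M}
x'=x+l_1y+l_2z+l_3w,\quad y'=y+l_1^2w,\quad z'=z+l_2^2w,\qquad l_1^4=l_2^4=l_3^2=0 .
\end{equation}
We write $M_8$ for its subgroup $l_2=0$.

\emph{Type $\D_5^0$.} Here $F=wx^2+xz^2+zy^2$. Only $y'$ involves $y$, and the terms in $y^2$ show that $z'$ is a multiple of $z$. Modulo $\Gm$ we have $z'=z$, $\lambda=1$ and
\[
x'=a_1x+a_2z+a_3w,\qquad w'=b_1x+b_2z+b_3w,\qquad y'=y+l_1x+l_2z+l_3w .
\]
By Euler's formula, $F'=F$ is equivalent to the equality of partial derivatives:
\[
b_3x'^2+a_3z^2=x^2,\qquad b_1x'^2+a_1z^2=z^2,\qquad b_2x'^2+a_2z^2+y'^2=y^2 .
\]
The first two give $a_1=b_3=1$, $b_1=0$, $a_3=a_2^2$ and $a_2^4=0$. The third gives $b_2=l_1^2$, $a_2+l_1^2a_2^2=l_2^2$ and $l_3^2=0$. So $a_2=l_2^2+l_1^2l_2^4$, and the solutions are parametrized by $l_1,l_2,l_3$ subject only to $l_2^8=l_3^2=0$. Hence $e(G)=16$. The solutions with $l_1=0$ form a subgroup $\alpha_8\times\alpha_2$.

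\emph{Type $\E_6^0$.} Here $F=wx^2+xz^2+y^3$. Only $z'$ involves $z$, and the terms in $z^2$ allow us to take $x'=x$. Write $y'=ay+lx+\eta w$. The coefficients of $y^3$ and $y^2w$ give $a^3=\lambda$ and $\eta=0$. The coefficient of $xw^2$ shows that the coefficient of $w$ in $z'$ has square zero. So $G=\alpha_2\cdot K$, where $\alpha_2$ acts by $z\mapsto z+tw$.
\end{proof}

\section{Non-normal surfaces and cones}\label{sec:rest}

\subsection{Non-normal surfaces}

\begin{prop}\label{prop:nonnormal}
If $X$ is not normal and is not a cone, then $F$ and $G$ are as in Table~\ref{tbl:nonnormal}.
\end{prop}

\begin{proof}
Suppose $F$ is irreducible. By Lemma~\ref{lem:proj}, $X$ is singular along a line, say $x=y=0$. So $F=zq_1+wq_2+c$ with binary forms $q_1,q_2,c$ in $x,y$. The quadrics are independent because $X$ is not a cone. If they are coprime, we can remove $c$ by changing $z$ and $w$. The pencil $\langle q_1,q_2\rangle$ then defines a map $\PP^1\to\PP^1$ of degree $2$, so it is $\langle x^2,y^2\rangle$ or, when $p=2$ and the map is separable, $\langle x^2,y^2+xy\rangle$. If they have a common factor, we reduce to $F=wx^2+xyz+y^3$.

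Apart from $zx^2+wy^2$ with $p=2$, the singular scheme is reduced at a general point of the line. Infinitesimal automorphisms preserve every open subscheme of the singular scheme, and hence its linear span. So $G$ preserves $\langle x,y\rangle$, and therefore also the pencil. If $q_1,q_2$ are coprime and $c=0$, then each choice of $\lambda$ and of $(x',y')$ preserving the pencil extends uniquely to a solution of $F'=\lambda F$. Thus $G$ is a central extension of the stabilizer of the pencil in $\PGL_2$ by $\Gm$.

For $\langle x^2,y^2\rangle$ with $p\ne2$, this stabilizer is $\Gm\rtimes2$. For $\langle x^2,y^2+xy\rangle$ with $p=2$, it consists of the substitutions
\[
x'=(1+b+bl)x+by,\qquad y'=y+lx,\qquad b^2=0,
\]
and equals $\mu_2\cdot\Ga$.

For $wx^2+xyz+y^3$, the common factor $x$ of the pencil is preserved. Write $x'=x$ and $y'=ay+lx$. Reducing $F'=\lambda F$ modulo $x^2$ gives $\lambda=a^3$ and $z'=a^2z-3aly+mx$, with $m$ arbitrary, and $w'$ is then determined. So $G$ is smooth. Its subgroup $a=1$ has the group law $(l_1+l_2,\,m_1+m_2-3l_1l_2)$, which is $\Ga^2$ if $p\ne2$ and $W_2$ if $p=2$.

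For $zx^2+wy^2$ with $p=2$, Section~\ref{sec:char2} shows that $z',w'\in\langle z,w\rangle$. The span $\langle x^2,y^2\rangle$ of the partial derivatives is preserved too. So $(x',y')=h(x,y)+h_1(z,w)$, where $h\in\GL_2$ and the four entries of $h_1$ have square zero. Any such $h,h_1$ and any $\lambda$ determine $z',w'$ uniquely. There is a unique rescaling with $\lambda=\det h$, so $G=\alpha_2^4\rtimes\GL_2$.

Now suppose $F$ is reducible. Since $X$ is not a cone, $F=wq$, where $V(q)$ is a smooth quadric or a quadric cone with vertex off the plane $w=0$. By Lemma~\ref{lem:general}(b), $G$ preserves both factors. In the first case $G$ is the stabilizer in $\PGL_2\wr2$ of a curve of bidegree $(1,1)$ on $\PP^1\times\PP^1$. This is $\PGL_2\times2$ if the curve is smooth, and $\Aff\wr2$ otherwise. In the second case take $q=xy+z^2$ and $w'=w$. Then $G$ consists of the affine maps $v\mapsto hv+v_0$ preserving $q$. This means that $h\in\Gm\times\PGL_2$, that $v_0$ lies in the radical of the polar form of $q$, and that $q(v_0)=0$. These $v_0$ form $\alpha_2$ if $p=2$, and the trivial group otherwise.
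\end{proof}

\subsection{Cones}

Suppose $F$ involves only the first $r\le3$ variables, with $r$ as small as possible. Let $H\subset\PGL_r$ be the subgroup scheme preserving $F$, and let $\widetilde H$ be its preimage in $\GL_r$. Let $N\subset\Ga^r$ be the group scheme of vectors $v$ with $F(\mathbf x+tv)=F(\mathbf x)$ identically in $\mathbf x$ and $t$. Since $r$ is minimal, $N$ is infinitesimal.

\begin{prop}\label{prop:cones}
The preimage of $G$ in $\GL_4$ consists of the invertible block matrices $\left(\begin{smallmatrix}h&n\\ *&*\end{smallmatrix}\right)$ with $h\in\widetilde H$ and all columns of $n$ in $N$. In particular,
\[
\Aut(X)=\Ga^{r(4-r)}\rtimes\bigl((\widetilde H_{\red}\times\GL_{4-r})/\Gm\bigr),\qquad e(X)=e(H)\,|N|^{4-r}.
\]
The possible $F$, $H$ and $N$ are listed in Table~\ref{tbl:cones}.
\end{prop}

\begin{proof}
The condition on the matrix is $F(h\mathbf x+n\mathbf y)=\lambda F(\mathbf x)$. Setting $\mathbf y=0$ gives $F\circ h=\lambda F$. Then $h$ is invertible, since a kernel vector over the residue field would be a point of $N$. The condition becomes $F(\mathbf x+n\mathbf y)=F(\mathbf x)$, which proves the first assertion.

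The table lists the plane cubics other than three concurrent lines, followed by the binary cubics. For a cuspidal cubic $xz^2+y^3+ay^2z$, the coefficient $a$ can be removed if $p\ne3$, and can be scaled to $0$ or $1$ if $p=3$.

We have $N\subset\{v:\pd_vF=0\}$. This space is zero for a smooth cubic. Indeed, if $F_z=0$, then $F_x,F_y$ have a common zero on the curve: by Euler's formula any common zero lies on it when $p\ne3$, and they have a common linear factor when $p=3$. For the other forms, $N$ is read off from the equation.

It remains to find $H$. For a smooth cubic $E$ with a flex as origin, it is the group scheme of automorphisms preserving the class of $\mathcal O_E(1)$, namely $E[3]\rtimes\Aut(E,0)$. For a union of lines we apply Lemma~\ref{lem:general}(b) to the factors. For a conic and a line, the same lemma identifies $H$ with the stabilizer in $\PGL_2$ of a divisor of degree $2$. For $xyz+x^3+y^3$ the node has Tjurina number $1$, so it is fixed. Then $x,y$ are preserved up to exchange, and $H=\mu_3\rtimes2$.

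For a cuspidal cubic with $p\ne2$, the stabilizer of the cusp is, as in Lemma~\ref{lem:proj}, the subgroup of $\Aff$ preserving $y^3+ay^2z$ modulo $z^2$. It is $\Gm$ if $p\ne3$. If $p=3$, it is $\Aff$ for $a=0$ and $\Ga$ for $a=1$. The Tjurina number is $2$ if $p\ne3$, so the cusp is then fixed. If $p=3$ it is $3$, and the cusp is moved by
\[
\xi=x\pd_y+a\bigl(x\pd_x-(y+z)\pd_z\bigr),\qquad \xi F=-aF,\qquad \xi^3=a\xi .
\]
For $p=2$, the calculation for type $\D_4^0$ with one variable omitted gives $H=M_8\rtimes\Gm$. (The infinitesimal automorphisms of the abstract cuspidal curve go back to \cite{BM}.)
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (2) and (3) are Propositions~\ref{prop:nonnormal} and \ref{prop:cones}. Suppose $X$ is normal and is not a cone. Then $F$ is irreducible and every singular point is a node, a binode or a unode.

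If all are nodes, apply Propositions~\ref{prop:A1}, \ref{prop:2A1} and \ref{prop:3A1}. If there is a binode, apply Propositions~\ref{prop:binode} and \ref{prop:binodeorbit}. If there is a unode, apply Propositions~\ref{prop:unode}, \ref{prop:unodeodd} and \ref{prop:unodeeven}. Each row of the tables was obtained from an explicit non-empty family.

A normal surface has finitely many singular points, so the number of moduli of $X$ equals that of the pair $(X,P)$. This is the number of moduli of $\Delta$ in Section~\ref{sec:nodes} and of $(A,B)$ in Section~\ref{sec:binodes}, and it is zero in Section~\ref{sec:unodes}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:inf} and \ref{cor:finite}]
Smooth cubic surfaces have no non-zero vector fields \cite[\S2.3]{DD}. Cones and non-normal surfaces have automorphism groups of positive dimension. Finally, $X$ has a non-zero vector field if and only if $\dim G>0$ or $e(X)>1$. All the assertions can now be read from the tables.
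\end{proof}

\clearpage
\section*{Appendix}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|c|l|c|c|}
\hline
p&\text{Type}&\bAut_X^0&e(X)\\ \hline
5&\A_4&\mu_5&5\\
&\A_4+\A_1&\alpha_5\rtimes\Gm&5\\ \hline
3&\A_2\text{ with }\Aut(X)=\fS_3\wr2&\mu_3&3\\
&\A_2+2\A_1&\mu_3&3\\
&2\A_2,\quad 2\A_2+\A_1&\alpha_3\cdot(\alpha_3\rtimes\Gm)&9\\
&3\A_2&\alpha_3^3\rtimes\Gm^2&27\\
&\A_5&\alpha_3\cdot(\Ga\rtimes\mu_3)&9\\
&\A_5+\A_1&\alpha_3\cdot(\Ga\rtimes\Gm)&3\\
&\E_6^0&\langle\Ga^2\rtimes\Gm,\text{\eqref{eq:E6}}\rangle&27\\
&\E_6^1&\Ga^2\rtimes\mu_3&3\\ \hline
2&2\A_1\text{ with }\Aut(X)=2&\mu_2&2\\
&2\A_1\text{ with }\Aut(X)\ne2&\alpha_2&2\\
&3\A_1&\mu_2^2&4\\
&4\A_1&\alpha_2^3\rtimes\mu_2&16\\
&\A_2+\A_1&\mu_2&2\\
&\A_2+2\A_1&\mu_2^2&4\\
&2\A_2+\A_1&\mu_2\times\Gm&2\\
&\A_3\text{ with }\Aut(X)=2^2&\mu_2&2\\
&\A_3\text{ with }\Aut(X)=D_8&\alpha_4&4\\
&\A_3+\A_1&\langle\alpha_2,\text{\eqref{eq:A3}}\rangle&8\\
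&\A_3+2\A_1&\alpha_4\cdot(\alpha_2^2\rtimes\Gm)&16\\
&\A_4&\mu_2&2\\
&\A_4+\A_1&\alpha_2\rtimes\Gm&2\\
&\A_5&\langle\Ga,\text{\eqref{eq:A5}}\rangle&2\\
&\A_5+\A_1&\alpha_2\cdot((\alpha_2\times\Ga)\rtimes\Gm)&4\\
&\D_4^0&M_{32}\rtimes\Gm&32\\
&\D_4^1&\mu_2^2&4\\
&\D_5^0&(\alpha_8\times\alpha_2)\cdot(\Ga\rtimes\Gm)&16\\
&\D_5^1&\mu_4\cdot\Ga&4\\
&\E_6^0&\alpha_2\cdot(U_0\rtimes\Gm)&2\\ \hline
\end{array}$
\medskip
\caption{Cubic surfaces with rational double points and non-reduced automorphism scheme.}
\label{tbl:nonreduced}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|l|c|c|c|}
\hline
F&p&\bAut_X&e(X)\\ \hline
zx^2+wy^2&\ne2&\Gm^2\rtimes2&1\\
&2&\alpha_2^4\rtimes\GL_2&16\\
zx^2+w(y^2+xy)&2&\mu_2\cdot(\Gm\times\Ga)&2\\
wx^2+xyz+y^3&\ne2&\Ga^2\rtimes\Gm&1\\
&2&W_2\rtimes\Gm&1\\ \hline
w(xy+z^2+zw)&\text{any}&\PGL_2\times2&1\\
w(xy+zw)&\text{any}&\Aff\wr2&1\\
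w(xy+z^2)&\ne2&\Gm\times\PGL_2&1\\
&2&\alpha_2\rtimes(\Gm\times\PGL_2)&2\\ \hline
\end{array}$
\medskip
\caption{Non-normal cubic surfaces which are not cones. The group $\Aut(X)$ is obtained by omitting the infinitesimal factor.}
\label{tbl:nonnormal}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|l|c|c|c|c|}
\hline
F&p&H&N&e(X)\\ \hline
\text{smooth, }j\ne0,1728&\ne3&3^2\rtimes2&1&1\\
&3&(\mu_3\times3)\rtimes2&1&3\\
\text{smooth, }j=1728&\ne2,3&3^2\rtimes4&1&1\\
\text{smooth, }j=0&\ne2,3&3^2\rtimes6&1&1\\
&3&E[3]\rtimes(3\rtimes4)&1&9\\
&2&3^2\rtimes\SL_2(\mathbb F_3)&1&1\\
xyz+x^3+y^3&\ne3&\fS_3&1&1\\
&3&\mu_3\rtimes2&1&3\\
xz^2+y^3&\ne2,3&\Gm&1&1\\
&3&\alpha_3\cdot\Aff&\alpha_3&9\\
&2&M_8\rtimes\Gm&\alpha_2&16\\
xz^2+y^3+y^2z&3&\mu_3\cdot\Ga&1&3\\
z(xy+z^2)&\text{any}&\Gm\rtimes2&1&1\\
x(xz+y^2)&\ne2&\Aff&1&1\\
&2&\alpha_2\cdot\Aff&\alpha_2&4\\
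xyz&\text{any}&\Gm^2\rtimes\fS_3&1&1\\ \hline
xy(x+y)&\text{any}&\fS_3&1&1\\
x^2y&\ne2&\Gm&1&1\\
&2&\alpha_2\rtimes\Gm&\alpha_2&8\\ \hline
x^3&\ne3&1&1&1\\
&3&1&\alpha_3&27\\ \hline
\end{array}$
\medskip
\caption{Cubic cones, in the notation of Proposition~\ref{prop:cones}. The first two rows have one modulus and the others have none.}
\label{tbl:cones}
\end{table}

\clearpage
\end{document}
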